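\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Sim}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\flip}{\textsc{FlipHAC}}

\title{Exact Average-Linkage Graph Clustering in Nearly-Linear Time\\
for Bounded and Smoothed Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
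We study exact average-linkage hierarchical agglomerative clustering (HAC) on
graphs with $n$ vertices and $m$ edges. Dhulipala, Eisenstat, \L\k{a}cki,
Mirrokni and Shi solved this problem in $\tilde O(n\sqrt m)$ time and asked
whether nearly-linear time is possible. We give a deterministic algorithm that
runs in $\tilde O(\min\{mW,\,n\sqrt m\})$ time, where $W$ is the ratio of the
largest edge weight to the smallest. On unweighted graphs it takes
$O(m\log^2 n)$ time. If arbitrary weights are perturbed by independent relative
noise of size $\sigma$, the same algorithm takes
$\tilde O(\min\{m/\sigma,\,n\sqrt m\})$ expected time. Under the combinatorial
Boolean matrix multiplication conjecture, no combinatorial algorithm improves
either bound by a polynomial factor, at any density and for any polynomial value
of $W$ or $1/\sigma$.
\end{abstract}

\section{Introduction}

Hierarchical agglomerative clustering builds a tree of clusters from the bottom
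up, each time joining the two clusters that are most alike. Under
\emph{average linkage}, the similarity of two clusters is the mean similarity of
their elements. For large inputs it is common to keep only the non-negligible
similarities, so that the input is a sparse weighted graph.

Average linkage is awkward on sparse graphs because one merge changes the
similarity of the new cluster to all of its neighbors. Dhulipala et
al.~\cite{DELMS} obtained an exact algorithm with running time
$\tilde O(n\sqrt m)$ and an approximate algorithm with running time
$\tilde O(m)$. They left a nearly-linear exact algorithm as an open problem.
Bateni et al.~\cite{BDGHJL} then gave evidence against one: on weighted graphs
with $m=O(n)$, a combinatorial algorithm with running time $O(n^{3/2-\delta})$
would refute the combinatorial Boolean matrix multiplication (BMM) conjecture.

The hard instances of~\cite{BDGHJL} have two special features. Their weights
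span a range of order $\sqrt n$, and they are tuned to a relative precision of
order $1/\sqrt n$. We show that both features are necessary. If either one is
absent, exact clustering is faster, whatever the structure of the graph.

\subsection{Our Contributions}

All of our upper bounds come from one short deterministic algorithm, \flip{},
which does not need to know any of the parameters below.

\myparagraph{Bounded weights}
Let $W$ be the \emph{aspect ratio}, the largest edge weight divided by the
smallest. The algorithm computes an exact dendrogram in time
\[
  O\bigl(\min\{\,mW\log^2 n,\ \ n\sqrt m\,\log n+m\log^2 n\,\}\bigr)
\]
(Theorem~\ref{thm:main}). The first term still holds if $W$ is replaced by the
\emph{average} weight divided by the smallest. The bound is never worse than
that of~\cite{DELMS}, and it is polynomially better whenever $W$ is
polynomially smaller than $n/\sqrt m$.

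In particular, the open problem of~\cite{DELMS} has a positive answer for
unweighted graphs and for all graphs of polylogarithmic aspect ratio. These
include the SNAP graphs in the experiments of~\cite{DELMS}, whose weights
$1/\log(d(u)+d(v))$ have aspect ratio $O(\log n)$. To our knowledge, no exact
algorithm with running time $O(n^{3/2-\delta})$ was known even for unweighted
graphs with $O(n)$ edges.

\myparagraph{Smoothed weights}
Suppose that an adversary chooses the graph and the weights, with no limit on
their range, and each weight is then multiplied by an independent uniform factor
from $[1-\sigma,1]$. The algorithm takes $O(\sigma^{-1}m\log^3 n)$ expected time
(Theorem~\ref{thm:smooth}). Thus, for \emph{every} input, we can compute in
$\tilde O(m/\epsilon)$ expected time the exact dendrogram of a graph whose
weights are within a factor $1-\epsilon$ of the given ones
(Corollary~\ref{cor:approx}). This guarantee implies the $\epsilon$-closeness
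guarantee of the approximate algorithm in~\cite{DELMS}.

\myparagraph{Matching lower bounds}
We extend the reduction of~\cite{BDGHJL} to every density and every polynomial
value of $W$ and $1/\sigma$ (Theorem~\ref{thm:lower}). Under the combinatorial
BMM conjecture, the best combinatorial running time is therefore
\[
  m\cdot\min\{\,W,\ 1/\sigma,\ n/\sqrt m\,\}
\]
up to subpolynomial factors. For adversarial weights with $W\ge n/\sqrt m$ our
bound remains $\tilde O(n\sqrt m)$. We do not resolve whether fast matrix
multiplication gives a polynomial improvement in that case.

\subsection{Related Work}

The nearest-neighbor chain method computes average linkage in $O(n^2)$
time~\cite{Benzecri}. The exact algorithm of~\cite{DELMS} combines it with a
dynamic low-outdegree orientation. Its running time is $\tilde O(n\bar\alpha)$,
where $\bar\alpha=O(\sqrt m)$ is the largest arboricity of a contracted graph
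during the run. Bateni et al.~\cite{BDGHJL} proved the bound $O(mh\log n)$ when
the dendrogram has height $h$. Neither parameter need be small on unweighted
graphs, and \flip{} recovers both bounds as well
(Proposition~\ref{prop:other}). Parallel approximation algorithms and
$\mathsf P$-completeness are studied in~\cite{ParHAC}.

The ingredients of our algorithm are familiar. Storing a similarity in a
cluster's heap without dividing by that cluster's size is from~\cite{DELMS}.
Keeping outdated bounds in a priority queue, and repairing them only when they
reach the top, is standard in HAC~\cite{Muellner}. Reversing an edge whenever it
is inspected resembles the flipping game of Kaplan and Solomon~\cite{KS}. What
is new is the analysis, which charges each repair to the relative growth of two
clusters. Smoothed analysis is due to Spielman and Teng~\cite{ST}, and our
argument follows the approach of Beier and V\"ocking~\cite{BV} of exposing all
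random weights but one.

\subsection{Preliminaries}

Let $G=(V,E,w)$ be a simple undirected graph with $n$ vertices, $m$ edges,
positive weights and no isolated vertices. Let $\wmin$ be the smallest weight,
and put
\[
  W=\max_{e\in E}\frac{w(e)}{\wmin},
  \qquad
  \Wbar=\frac1m\sum_{e\in E}\frac{w(e)}{\wmin}.
\]
Then $1\le\Wbar\le W$. Arithmetic operations and comparisons on weights take
unit time, and $\tilde O$ hides factors polylogarithmic in $n$. The
\emph{volume} $\vol(A)$ of a vertex set $A$ is the sum of its degrees in $G$.

\begin{definition}
Let $\phi\ge1$. Random weights are \emph{$\phi$-smooth} if they are independent
and each $w(e)$ has a density $f_e$ on $(0,\infty)$ with $x f_e(x)\le\phi$ for
all $x$.
\end{definition}

Multiplying fixed weights by independent uniform factors from $[1-\sigma,1]$
gives $(1/\sigma)$-smooth weights. Independent weights in $[0,1]$ with densities
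at most $\phi$ are also $\phi$-smooth.

\section{Graph-Based HAC}

For disjoint vertex sets $A$ and $B$, let $c(A,B)$ be the total weight of the
edges between them. The sets are \emph{adjacent} if $c(A,B)>0$, and their
\emph{similarity} is
\[
  \Sim(A,B)=\frac{c(A,B)}{|A|\,|B|}.
\]
A \emph{run} of average-linkage HAC starts from singleton clusters. As long as
some two clusters are adjacent, it merges a pair of maximum similarity, breaking
ties arbitrarily. The forest that records the merges is the \emph{dendrogram}.
An algorithm is \emph{exact} if it outputs the dendrogram of a run.

\emph{State $t$} is the partition after $t$ merges, and $\mu_t$ is the maximum
similarity in that state. The \emph{contracted graph} of a state has one vertex
for each cluster and one edge for each adjacent pair. We use the following
standard fact.

\begin{lemma}\label{lem:mono}
The sequence $\mu_0,\mu_1,\ldots$ is non-increasing.
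\end{lemma}
\begin{proof}
When $A$ and $B$ merge, $\Sim(A\cup B,C)$ is a convex combination of
$\Sim(A,C)$ and $\Sim(B,C)$. All other similarities are unchanged.
\end{proof}

\section{Algorithmic Framework}

\myparagraph{Overview}
Each adjacent pair of clusters is stored at just one of its two ends, the owner.
Growth of the owner rescales all pairs stored there by the same factor, so it
requires no updates to them. Growth of the other end is ignored, which leaves an
overestimate of the similarity. We repair an overestimate only when it is the
largest one in the graph, and the repair hands the pair to its other end.

A pair that is repaired often must stay close to the maximum similarity while
both of its clusters grow in many small steps. We will see that this requires a
wide range of weights, and that it is unlikely if the weights are noisy.

\subsection{Algorithms}

\myparagraph{Data structures}
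Every cluster has a record with its size and volume. In a merge, the record of
larger volume \emph{survives} and from then on represents the union. The other
record is \emph{absorbed}.

For each adjacent pair of clusters we keep a \emph{link} $\ell$. Its two
\emph{sides} are the two records, and its weight $c(\ell)$ is the total weight
between them. We write $e\in\ell$ if the edge $e$ of $G$ runs between the two
sides. One side is the \emph{owner} and the other is the \emph{guest}. The link
also holds a \emph{stamp} $s(\ell)$. To \emph{stamp} the link is to set
$s(\ell)$ to the current size of the guest. The link is \emph{fresh} if
$s(\ell)$ still equals that size. If its owner is $A$, its \emph{estimate} is
\[
  \frac{c(\ell)}{|A|\,s(\ell)}.
\]
Clusters only grow. Hence the estimate is at least the similarity of the two
sides, with equality exactly when the link is fresh.

Each cluster keeps its links in a balanced search tree indexed by the other
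side. It also keeps the links that it owns in a max-heap with keys
$c(\ell)/s(\ell)$. A global max-heap contains each cluster $A$ that owns a link,
with key equal to the top key of its heap divided by $|A|$. The top of the
global heap identifies a link of maximum estimate.

\begin{algorithm}[t]
\caption{$\textsc{Merge}(A,B)$}\label{alg:merge}
\begin{algorithmic}[1]
\State If $\vol(A)>\vol(B)$, exchange the names $A$ and $B$.
\State Delete the link $\{A,B\}$, and record the merge in the dendrogram.
\State Add the size and volume of $A$ to those of $B$.
  \Comment{$B$ survives}
\For{each remaining link $\ell=\{A,C\}$}
  \State Set $c\gets c(\ell)$ and delete $\ell$.
  \State If a link $\ell'=\{B,C\}$ exists, set $c\gets c+c(\ell')$ and delete $\ell'$.
  \State Create a new link $\{B,C\}$ with weight $c$ and owner $B$, and stamp it.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
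\caption{$\flip(G)$}\label{alg:flip}
\begin{algorithmic}[1]
\State For each edge create a link with an arbitrary owner, and stamp it.
\While{a link exists}
  \State Let $\ell=\{A,B\}$ be a link of maximum estimate.
  \If{$\ell$ is fresh}
    \State $\textsc{Merge}(A,B)$.
  \Else
    \State Exchange the owner and the guest of $\ell$, and stamp it.
      \Comment{a \emph{flip}}
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Algorithms~\ref{alg:merge} and~\ref{alg:flip} give the pseudocode. A link is
replaced by a new one whenever a side is absorbed or its set of edges changes.
So $c(\ell)$ and the set of edges in $\ell$ are fixed for the lifetime of
$\ell$, although the two sides may grow.

\subsection{Analysis}

Let $L$ be the number of links ever created, and let $F$ be the number of flips.

\begin{lemma}\label{lem:time}
\flip{} is exact. We have $L=O(m\log n)$, and the algorithm takes
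$O((m\log n+F)\log n)$ time and $O(m)$ space.
\end{lemma}
\begin{proof}
A merged link is fresh, so its similarity equals its estimate. This is at least
every other estimate, and hence at least every other similarity. A flip makes a
link fresh, so each link is flipped at most once in each state. The algorithm
therefore terminates and performs a run.

A merge creates at most $\vol(A)$ links, where $A$ is the absorbed cluster.
Whenever the cluster of a vertex is absorbed, the volume of that vertex's
cluster at least doubles. The total volume is $2m$, so
$L\le m+2m\log_2(2m)$.

Creating, deleting or flipping a link changes $O(1)$ entries of the trees and
heaps. A merge also updates the global keys of its two clusters. Each such
change takes $O(\log n)$ time. At most $m$ links exist at once.
\end{proof}

It remains to bound $F$. Let $p_t(\ell)$ be the product of the sizes of the two
sides of $\ell$ in state $t$. Let $\Delta(\ell)$ be the increase in
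$\ln p_t(\ell)$ from the first state in which $\ell$ exists to the last.

\begin{lemma}\label{lem:budget}
For every edge $e$, we have $\sum_{\ell\ni e}\Delta(\ell)\le2\ln n$.
\end{lemma}
\begin{proof}
The links containing $e$ exist during disjoint intervals of states. The product
of the sizes of the clusters containing the two ends of $e$ never decreases, and
it lies between $1$ and $n^2$.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $\ell$ is flipped in state $t$, and that just before the flip its
guest is $B$ and its stamp is $s$. Then
\[
  \mu_t\le\frac{c(\ell)}{p_t(\ell)}\cdot\frac{|B|}{s}.
\]
\end{lemma}
\begin{proof}
The right-hand side is the estimate of $\ell$. This is the maximum estimate, and
every similarity is at most its own estimate.
\end{proof}

Call a flip \emph{regular} if its link is flipped at least twice more. All but
at most $2L$ flips are regular. Consider a regular flip in state $t_1$, and let
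the next two flips of its link be in states $t_2<t_3$. The \emph{window} of the
flip is the sequence of merges leading from state $t_1$ to state $t_3$.

\begin{lemma}\label{lem:window}
Each side of the link takes part in a merge in the window, and it survives every
such merge. Any one merge lies in the windows of at most two flips of a given
link.
\end{lemma}
\begin{proof}
The link is fresh after the first flip and is not fresh before the second, so
its guest grows in between. The second flip makes the other side the guest, and
that side must grow before the third flip. Neither side is absorbed, since the
link still exists in state $t_3$. Finally, the windows of the $i$-th and $j$-th
flips of a link are disjoint when $j\ge i+2$.
\end{proof}

For a regular flip, let $B$ be the side of smaller size at the time of the flip,
with ties broken arbitrarily. The \emph{witness} of the flip is the first merge
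in its window that involves $B$. Just before the witness, $B$ still has the same
size, and the other side is at least as large.

\section{Average Linkage}

\subsection{Bounded and arbitrary weights}

We first bound the flips in terms of the weights. The key observation is that
the smaller side of a nearly maximal link cannot grow by a very small fraction.
A very small cluster adjacent to it would have too large a similarity to it.

\begin{lemma}\label{lem:weights}
$F\le 2L+20\,m\Wbar\ln n$.
\end{lemma}
\begin{proof}
Fix a link $\ell$ and write $c=c(\ell)\ge\wmin$. Call a flip of $\ell$
\emph{large} if, just before it, the size of the guest is at least twice the
stamp. In that case $p_t(\ell)$ has at least doubled since the previous
stamping. So the number of large flips of $\ell$ is at most
$\Delta(\ell)/\ln2\le 2c\,\Delta(\ell)/\wmin$.

Now take a regular flip that is not large. Suppose that it occurs in state $t$,
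and let the sides be $A$ and $B$, where $B$ is the smaller side. By
Lemma~\ref{lem:top},
\[
  \mu_t\le\frac{2c}{|A|\,|B|}\le\frac{2c}{|B|^2}.
\]
Let the witness merge $B$ with a cluster $X$. These two clusters are adjacent,
so $c(B,X)\ge\wmin$. By Lemma~\ref{lem:mono} their similarity is at most
$\mu_t$. Hence
\[
  \frac{\wmin}{|B|\,|X|}\le\mu_t\le\frac{2c}{|B|^2},
  \qquad\text{which gives}\qquad
  \frac{|X|}{|B|}\ge\frac{\wmin}{2c}.
\]
The witness therefore increases the logarithm of the product of the two sizes by
at least $\ln(1+\wmin/(2c))\ge\wmin/(4c)$. By Lemma~\ref{lem:window}, a merge is
the witness of at most two flips of $\ell$. So $\ell$ has at most
$8c\,\Delta(\ell)/\wmin$ flips of this kind.

In total, $\ell$ is flipped at most $2+10\,c(\ell)\Delta(\ell)/\wmin$ times. By
Lemma~\ref{lem:budget},
\[
  \sum_\ell c(\ell)\Delta(\ell)
  =\sum_{e\in E}w(e)\sum_{\ell\ni e}\Delta(\ell)
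  \le 2\ln n\cdot m\Wbar\,\wmin .
\]
Summing over all links proves the lemma.
\end{proof}

The next bound does not depend on the weights.

\begin{lemma}\label{lem:worst}
$F\le 2L+6n\sqrt m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:window}, the number of regular flips is at most twice the
number of pairs $(\ell,M)$ in which the merge $M$ is the witness of a flip of
$\ell$. In such a pair, one side $B$ of $\ell$ is the survivor of $M$. Just
before $M$, the other side has size at least $|B|$. Put $k=n/\sqrt m$.

If $|B|>k$, fewer than $n/k$ clusters have size at least $|B|$. There are fewer
than $n$ merges, so there are at most $n^2/k$ pairs of this kind.

If $|B|\le k$, choose an edge $e\in\ell$ and charge the pair to the end of $e$
that lies in $B$. This end is charged at most once per merge. Its cluster takes
part in at most $k$ merges while its size is at most $k$. So there are at most
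$2mk$ pairs of this kind.

The number of pairs is thus at most $n^2/k+2mk=3n\sqrt m$.
\end{proof}

Lemmas~\ref{lem:time}, \ref{lem:weights} and~\ref{lem:worst} give our main
result.

\begin{theorem}\label{thm:main}
\flip{} is a deterministic exact algorithm for average-linkage HAC. It uses
$O(m)$ space and runs in time
\[
  O\bigl(\min\{\,m\Wbar\log^2 n,\ \ n\sqrt m\,\log n+m\log^2 n\,\}\bigr).
\]
In particular, it runs in $O(m\log^2 n)$ time on unweighted graphs and on graphs
of constant aspect ratio.
\end{theorem}

The same algorithm also attains the two previously known parameterized bounds.

\begin{proposition}\label{prop:other}
Let $h$ be the height of the dendrogram, and let $\bar\alpha$ be the largest
arboricity of a contracted graph in the run. Then \flip{} takes $O(mh\log n)$
time, and it also takes $O(n\bar\alpha\log n+m\log^3 n)$ time.
\end{proposition}
\begin{proof}
Charge each flip to an edge of its link, and to a merge of the guest since the
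previous stamping. The cluster of a vertex takes part in at most $h$ merges, so
$F\le2mh$. The absorbed volumes also sum to at most $2mh$, so $L=O(mh)$. The
proof of Lemma~\ref{lem:time} now gives the first bound.

For the second bound we use the following result of Brodal and
Fagerberg~\cite{BF}. Consider a sequence of edge insertions and deletions in an
initially empty $n$-vertex graph whose arboricity never exceeds $\bar\alpha$.
Then there are orientations of the successive graphs with outdegree at most
$2\bar\alpha$ and $O(\log n)$ edge reversals per update.

Apply this to the graph of records and links, listing the deletions of each
merge before its insertions. Every intermediate graph is a subgraph of a
contracted graph, apart from isolated records. There are $O(L\log n)$ reversals
in total.

Consider the window of a regular flip. Either the link is reversed during the
window, or its tail stays the same. In the second case the tail survives some
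merge in the window, by Lemma~\ref{lem:window}. A merge has one survivor, with
at most $2\bar\alpha$ outgoing links. Each reversal, and each pair of a merge
and an outgoing link, accounts for at most two flips. Hence
$F=O(L\log n+n\bar\alpha)$, and Lemma~\ref{lem:time} applies.
\end{proof}

\subsection{Smoothed weights}

We now allow weights of any magnitude. The weight of an edge has no influence on
the run until its two ends are merged. This lets us compare that weight with
thresholds that do not depend on it.

\begin{theorem}\label{thm:smooth}
On any graph with $\phi$-smooth weights, \flip{} performs $O(\phi\,m\log^2 n)$
flips in expectation. Its expected running time is $O(\phi\,m\log^3 n)$.
\end{theorem}
\begin{proof}
In any partition, different adjacent pairs have disjoint nonempty sets of edges
between them. A tie between two pairs is therefore a nontrivial linear equation
in the weights. There are finitely many such equations, so with probability one
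no tie occurs in any partition. We disregard ties from now on.

Divide each flip of a link $\ell$ among the edges $e\in\ell$, giving $e$ the
\emph{share} $w(e)/c(\ell)$. The shares of a flip sum to one. By
Lemma~\ref{lem:time}, it suffices to show that each edge receives a total
expected share of $O(\phi\log^2 n)$. Fix an edge $e$, fix all the other weights,
and write $x=w(e)$.

\emph{A reference run.}
Run HAC with one change: never merge the pair of clusters that contains the two
ends of $e$. Stop when no other adjacent pair remains. This process does not
depend on $x$. For its state $t$, define:
\begin{itemize}
\item $p_t$, the product of the sizes of the two clusters containing the ends
of $e$;
\item $r_t$, the total weight of the edges other than $e$ between these two
clusters;
\item $\nu_t$, the largest similarity of any other pair, or $0$ if no other pair
is adjacent;
\item $\theta_t=\nu_tp_t-r_t$.
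\end{itemize}
The pair containing $e$ has similarity $(x+r_t)/p_t$. It beats all other pairs
exactly when $x>\theta_t$. So the real run agrees with the reference run up to
and including state
\[
  \tau=\min\{t: x>\theta_t\},
\]
and then it merges the two ends of $e$. The index $\tau$ exists because
$\theta_t\le0$ in the last reference state. Links containing $e$ exist only in
states $t\le\tau$.

Suppose that such a link is flipped in state $t$ and was last stamped in state
$t_0$. Call $\lambda=\ln(p_t/p_{t_0})$ the \emph{length} of the flip. The guest
has grown by a factor between $1+1/n$ and $\exp(\lambda)$, so
$1/(2n)\le\lambda\le2\ln n$. Lemma~\ref{lem:top} and the inequality
$\nu_t\le\mu_t$ give
\begin{equation}\label{eq:close}
  \theta_t+r_t=\nu_tp_t\le\exp(\lambda)\,(x+r_t).
\end{equation}

\emph{One length scale.}
Fix a power of two $\eta$, and consider only the flips with
$\eta\le\lambda<2\eta$. There are $O(\log n)$ relevant values of $\eta$.

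Split the reference states into maximal intervals on which $r_t$ is constant.
Each link containing $e$ lives inside one such interval. For an interval with
first state $a$ and an integer $j\ge1$, the states $t$ of the interval with
\[
  j\eta\le\ln(p_t/p_a)<(j+1)\eta
\]
form a \emph{cell}. Cells consist of consecutive states, and they do not depend
on $x$. Since $\ln p_t$ increases by at most $2\ln n$ overall, at most
$2\ln n/\eta$ cells are nonempty.

Every flip under consideration occurs in a cell, because its previous stamping
lies in the same interval and $\lambda\ge\eta$. No cell contains two of these
flips. Indeed, the stamping that precedes the later flip is no earlier than the
earlier flip, so the values of $\ln p_t$ at the two flips differ by at least
$\eta$.

At most one cell contains $\tau$, and it contributes a share of at most $1$. Any
other cell $J$ that contains a flip lies entirely before $\tau$. Let $r$ be the
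value of $r_t$ on $J$, and let $\theta=\min_{t\in J}\theta_t$. Then $x<\theta$.
Together with~\eqref{eq:close}, this gives
\begin{equation}\label{eq:range}
  \exp(-2\eta)\,(\theta+r)\le x+r\le\theta+r .
\end{equation}
The share of the flip is $x/(x+r)$. The numbers $r$ and $\theta$ do not depend
on $x$. Let $I$ be the set of $x>0$ that satisfy~\eqref{eq:range}. The expected
contribution of $J$, apart from the case $\tau\in J$, is at most
\[
  \int_I\frac{x}{x+r}\,f_e(x)\,dx\le\phi\int_I\frac{dx}{x+r}\le2\eta\phi .
\]

Summing over cells, the expected share at this scale is at most
$1+4\phi\ln n$. Summing over the $O(\log n)$ scales completes the proof.
\end{proof}

The bounds of Theorem~\ref{thm:main} hold for every outcome of the weights, so
the expected running time is also $\tilde O(n\sqrt m)$.

\subsection{Approximation algorithm}

As in~\cite{DELMS}, a sequence of merges is \emph{$\epsilon$-close} if every
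merged pair has similarity at least $1-\epsilon$ times the current maximum. By
adding the noise ourselves, we get an $\epsilon$-close sequence that is also an
exact run on a nearby input.

\begin{corollary}\label{cor:approx}
Given any weighted graph and $0<\epsilon<1$, we can compute, in
$O(\epsilon^{-1}m\log^3 n)$ expected time, weights $\tilde w$ with
$(1-\epsilon)w(e)\le\tilde w(e)\le w(e)$ for all $e$, together with an exact run
for $\tilde w$. This run is $\epsilon$-close for $w$.
\end{corollary}
\begin{proof}
Draw each $\tilde w(e)$ independently and uniformly from the stated interval,
and apply Theorem~\ref{thm:smooth} with $\phi=1/\epsilon$. Let $\tilde\Sim$
denote similarity under $\tilde w$. If $A$ and $B$ are merged, then every
current pair $C,D$ satisfies
\[
  \Sim(A,B)\ge\tilde\Sim(A,B)\ge\tilde\Sim(C,D)\ge(1-\epsilon)\,\Sim(C,D).
  \qedhere
\]
\end{proof}

\section{Lower Bounds}

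We use the combinatorial BMM conjecture in its triangle-detection form. The two
forms are equivalent~\cite{VW}. As usual, ``combinatorial'' is an informal term
that excludes fast matrix multiplication, and \flip{} is combinatorial in this
sense. The fastest known combinatorial triangle detection takes
$N^3/2^{\Omega(\sqrt{\log N})}$ time~\cite{CLW}.

\begin{conjecture}\label{conj:bmm}
For every $\delta>0$, no combinatorial algorithm, deterministic or randomized,
decides whether an $N$-vertex graph contains a triangle in expected time
$O(N^{3-\delta})$.
\end{conjecture}

\myparagraph{The gadget}
The gadget is that of Bateni et al.~\cite{BDGHJL}, with two changes. The number
of rounds is independent of the number of core vertices, and the weights have
explicit margins.

Let $H$ be a graph, and let $X$, $Y$ and $Z=\{z_1,\ldots,z_s\}$ be sets of its
vertices. Put $\gamma=1/(8s)$. The \emph{core} consists of disjoint copies of
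$X$ and $Y$. Join $x\in X$ and $y\in Y$ by an edge of weight $1$ if they are
adjacent in $H$. Attach $s$ leaves to every core vertex $v$. The $i$-th leaf is
\emph{late} if $v$ is adjacent to $z_i$ in $H$, and \emph{early} otherwise. Its
edge has weight $(1-\gamma)/i$ if it is late and $(1+\gamma)/i$ if it is early.

Finally, multiply each weight by an arbitrary factor from $[1-\gamma/4,1]$. The
resulting aspect ratio is less than $2s$.

\begin{lemma}\label{lem:gadget}
In every run on the gadget, the following are equivalent.
\begin{enumerate}
\item $H$ has a triangle $xyz$ with $x\in X$, $y\in Y$ and $z\in Z$.
\item Some merge joins two clusters that both contain a core vertex, and one of
the two has size at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that \emph{round $i$} begins when the cluster of every core vertex consists
of that vertex and its first $i-1$ leaves. Round $1$ begins immediately. During
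round $i\le s$, call a core cluster \emph{pending} until it takes its $i$-th
leaf. Pending clusters have size $i$, and the other core clusters have size
$i+1$. After multiplication by $i^2$, the similarities lie in the following
ranges.
\begin{center}
\begin{tabular}{ll}
\toprule
Adjacent pair & $i^2$ times its similarity\\
\midrule
a pending cluster and its $i$-th leaf, if early
  & at least $(1+\gamma)(1-\gamma/4)>1$\\
two pending clusters
  & in $[1-\gamma/4,\,1]$\\
a pending cluster and its $i$-th leaf, if late
  & in $(1-2\gamma,\,1-\gamma]$\\
any other pair
  & at most $(1+\gamma)\,i/(i+1)<1-2\gamma$\\
\bottomrule
\end{tabular}
\end{center}
The last row uses $i/(i+1)\le1-1/(2s)=1-4\gamma$. The four ranges are disjoint
and are listed in decreasing order.

The run therefore begins the round by merging all early $i$-th leaves. The
clusters still pending are then exactly those whose core vertices are adjacent
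to $z_i$. If two of them are adjacent, then $z_i$ lies in a triangle of the
required form, and the next merge joins two core clusters of size $i\le s$.
Otherwise $z_i$ lies in no such triangle, all late $i$-th leaves are merged, and
round $i+1$ begins.

If no round finds a triangle, every core cluster reaches size $s+1$ before any
two of them merge.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume Conjecture~\ref{conj:bmm}. Fix $1\le a<2$, $0<b\le1-a/2$ and $\delta>0$.
No combinatorial exact algorithm for average-linkage HAC runs in time
$O(n^{a+b-\delta})$ on all graphs with $O(n)$ vertices, $O(n^a)$ edges and
aspect ratio $O(n^b)$. The same holds for the expected running time when the
weights are, in addition, $O(n^b)$-smooth.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists, and let $H$ be a graph with $n$ vertices.
Put $s=\lceil n^b\rceil$ and $k=\lceil n^{a+b-1}\rceil$. Then $s\le k$, and
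$ks=O(n)$ because $a+2b\le2$.

Partition the vertices of $H$ into blocks of size at most $k$, and separately
into blocks of size $s$. Pad the last block of the second partition with
isolated vertices. Build one gadget for every choice of two blocks $X,Y$ from
the first partition and one block $Z$ from the second. This gives
$O(n^3/(k^2s))$ gadgets, each with $O(ks)$ vertices and $O(k^2)$ edges. The
graph $H$ has a triangle if and only if condition 1 of Lemma~\ref{lem:gadget}
holds for some gadget.

Group the gadgets into batches of at most $\lceil n/(ks)\rceil$, and take the
disjoint union of each batch. There are $O(n^2/k)=O(n^{3-a-b})$ batches. Each
has $O(n)$ vertices, $O(nk/s)=O(n^a)$ edges and aspect ratio $O(n^b)$, and it
can be built in $O(n^a)$ time.

A run on a disjoint union restricts to a run on each gadget. So we can check
condition 2 for all gadgets of a batch in $O(n)$ time from its dendrogram. The
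total time is
\[
  O\bigl(n^{3-a-b}\,(n^a+n^{a+b-\delta})\bigr)=O(n^{3-b}+n^{3-\delta}),
\]
which contradicts the conjecture.

For the second statement, draw the factors from $[1-\gamma/4,1]$ independently
and uniformly. The weights are then $32s$-smooth, and Lemma~\ref{lem:gadget}
holds for every outcome.
\end{proof}

With $m=n^a$, the range $b\le1-a/2$ is exactly the range $n^b\le n/\sqrt m$. At
its endpoint the lower bound is $(n\sqrt m)^{1-o(1)}$, and allowing a larger
aspect ratio or less noise only enlarges the class of inputs. Under the
conjecture, the upper bound $\tilde O(m\cdot\min\{W,\phi,n/\sqrt m\})$ from
Theorems~\ref{thm:main} and~\ref{thm:smooth} therefore has the best possible
exponent among combinatorial algorithms throughout the parameter range.

\section{Conclusion}

Exact average-linkage HAC takes nearly-linear time on every unweighted graph,
on every graph of polylogarithmic aspect ratio, and in expectation on every
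graph whose weights carry inverse-polylogarithmic relative noise. As the range
of the weights grows and the noise shrinks, the running time rises to
$\tilde O(n\sqrt m)$, at a rate that is conditionally optimal for combinatorial
algorithms.

The main question that we leave open was raised in~\cite{BDGHJL}. Can a
non-combinatorial algorithm cluster sparse graphs with arbitrary weights in
$O(n^{3/2-\delta})$ time? By our results, the instances that matter for this
question have aspect ratio at least $n^{1/2-\delta-o(1)}$. We have not
implemented \flip{}. Since it uses only heaps and search trees, it would be
interesting to compare it experimentally with the approximate algorithm
of~\cite{DELMS}.

\end{document}
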